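\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\pc{^{\mathrm{pc}}}
\def\qc{^{\mathrm{qc}}}
\def\rc{^{\mathrm{rc}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\I{\mathbb{I}}
\def\SO{\mathrm{SO}(2)}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\cof{\operatorname{cof}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\Wt{\widetilde W}
\def\cC{\mathcal{C}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\newcommand{\step}[1]{\medskip\textit{#1}}

\title[Relaxation of multiwell energies in two dimensions]
{Relaxation of multiwell energies in two-dimensional nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74B20, 74N15}
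\keywords{martensitic phase transformation, quasiconvexity, polyconvexity, relaxation}

\begin{document}

\begin{abstract}
We study the squared distance from a union of potential wells in two
dimensions. We compute its quasiconvex envelope for an arbitrary family of
martensitic variants with an arbitrary convex volumetric term and, without this
term, for any two compatible wells, whose determinants may differ. We also
characterize the pairs of wells for which the envelope is polyconvex, and the
finite unions of wells for which it is polyconvex for every volumetric term.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In the variational theory of martensitic phase transformations
\cite{BJ87,BJ92,CK} the stored energy is minimal on a union $K$ of potential
wells, and the macroscopic response is described by its quasiconvex envelope.
In two dimensions a basic model is
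\begin{equation}\label{W}
 W(F)=\dist^2(F,K)+\theta(\det F),
\end{equation}
where $K$ is a union of wells $\SO U$ with $\det U>0$ and
$\theta:\R\to[0,\infty]$ is convex and lower semicontinuous.

The quasiconvex hull $K\qc$ is well understood. It was found by Ball and James
\cite{BJ92} for two wells with equal determinant, by \v Sver\'ak \cite{Sv93}
for two wells with different determinants, and by Bhattacharya and Dolzmann
\cite{BD} for any number of wells with equal determinant. Less is known about
the energy. The geometrically linear two-well problem was solved in
\cite{Kohn,Pi91}. One well is treated in \cite{Si,MGK}, and lower bounds for
certain incompatible wells are given in \cite{Zh}. Conti and Dolzmann
\cite{CD14} proved that $W\rc=W\qc=W\pc$ for every $\theta$, with an explicit
formula, if $K$ consists of the two wells generated by
$\diag(\lambda,1/\lambda)$ and $\diag(1/\lambda,\lambda)$. We are not aware of
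a complete relaxation of \eqref{W} for more wells, or for wells with different
determinants.

In this paper we extend their result in both directions, and we determine all
finite unions of wells for which their conclusion holds. We begin with wells
that have the same singular values $\lambda_1\ge\lambda_2>0$. A \emph{family
of variants} is a set
\begin{equation}\label{variants}
 K=\bigcup_{n\in\cN}\SO\,U_n,\qquad
 U_n=\lambda_1\,n\otimes n+\lambda_2\,n^\perp\otimes n^\perp,
\end{equation}
where $\cN$ is a nonempty closed set of unit vectors. For $|n|=1$ let
$\beta(n)=2\min_{m\in\cN}\arccos|n\cdot m|$. On the set
$O=\{(C,d): C=C^T\ge0,\ \det C\ge d^2\}$ we put $T=\frac12\tr C$,
$r=\sqrt{T^2-d^2}$ and
\begin{equation}\label{g}
\begin{split}
 \gamma(C,d)&=\max_{|n|=1}\Bigl(\beta(n)-\arccos\frac{Cn\cdot n-T}{r}\Bigr)_+,\\
 \Lambda(C,d)&=(\lambda_1^2+\lambda_2^2)T+(\lambda_1^2-\lambda_2^2)\,r\cos\gamma
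 +2\lambda_1\lambda_2d,\\
 g(C,d)&=\tr C+\lambda_1^2+\lambda_2^2-2\sqrt{\Lambda(C,d)},
\end{split}
\end{equation}
with $\gamma=0$ if $r=0$.

\begin{theorem}\label{thm1}
Let $K$ be a family of variants, let $p\ge2$, and let $\theta:\R\to[0,\infty]$
be convex and lower semicontinuous. Then $W(F)=\dist^p(F,K)+\theta(\det F)$
satisfies $W\rc=W\qc=W\pc$, and
\begin{equation}\label{h}
 W\qc(F)=h(F)^{p/2}+\theta(\det F),\qquad h(F)=\min_{C\ge F^TF}g(C,\det F).
\end{equation}
The envelopes do not change if $K$ is replaced by a compact set $K'$ with
$K\subset K'\subset K\qc$.
\end{theorem}

For general wells we identify $F\in\R^{2\times2}$ with $(F^+,F^-)\in\C^2$, where
\[
 \sqrt2\,F^\pm=(F_{11}\pm F_{22})+i(F_{21}\mp F_{12}).
\]
Then $|F|^2=|F^+|^2+|F^-|^2$ and $2\det F=|F^+|^2-|F^-|^2$, and rotations act
from the left as multiplication by complex numbers of modulus one. Given
$U_1,U_2$ and heights $w_1,w_2\ge0$, we define for $|t|<1$
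\begin{equation}\label{Bpsi}
 B_i=\frac{U_i+t\cof U_i}{1-t^2},\qquad
 \psi_i(t)=\frac{2t\det U_i+t^2|U_i|^2}{1-t^2}-w_i.
\end{equation}
We call $t$ \emph{exceptional} if, for $(i,j)=(1,2)$ or $(i,j)=(2,1)$,
\begin{equation}\label{exc}
 \psi_i(t)\ge\psi_j(t)\quad\text{and}\quad
 \det B_i\,\det(B_j-QB_i)<0\ \text{ for all }Q\in\SO.
\end{equation}
The wells are \emph{compatible} if $\det(U_1-QU_2)=0$ for some $Q\in\SO$.

\begin{theorem}\label{thm2}
Let $\det U_1,\det U_2>0$ and $W(F)=\min_{i=1,2}\bigl(\dist^2(F,\SO U_i)+w_i\bigr)$.
Then
\begin{equation}\label{twowell}
 W\pc(F)=\min\Bigl\{|F-P|^2+\tfrac12\bigl(\sqrt{V_+}-\sqrt{V_-}\bigr)^2
 +\mu_1w_1+\mu_2w_2\Bigr\},
\end{equation}
where the minimum is taken over $\mu_i\ge0$ and $z_i\in\C$ with
$\mu_1+\mu_2=1$ and $|z_i|\le\mu_i$, and
\[
 P=z_1U_1+z_2U_2,\qquad V_\pm=\mu_1|U_1^\pm|^2+\mu_2|U_2^\pm|^2-|P^\pm|^2.
\]
If no $t$ is exceptional, then $W\rc=W\qc=W\pc$. Otherwise $W\qc\ne W\pc$.

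No $t$ is exceptional if the wells are compatible and $w_1=w_2$, or if they are
variants and the heights are arbitrary.
\end{theorem}

One would like a common generalization, with general wells and general
$\theta$. The next theorem shows that the equality of the envelopes does not
extend in this way: for finitely many wells, Theorem~\ref{thm1} covers all
cases in which it holds for every $\theta$.

\begin{theorem}\label{thm3}
Let $K$ be a finite union of wells with positive determinants and let $W$ be
given by \eqref{W}. The following are equivalent.
\begin{enumerate}
\item[(a)] $W\qc=W\pc$ for every convex and lower semicontinuous $\theta:\R\to[0,\infty]$.
\item[(b)] $W\qc=W\pc$ whenever $\theta=0$ on a compact interval in
$(0,\infty)$ and $\theta=\infty$ elsewhere.
\item[(c)] There is a family of variants $K_0$ with $K_0\subset K\subset K_0\qc$.
\end{enumerate}
\end{theorem}

Remarks.
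\begin{enumerate}
\item Let $\cN=\{e_1,e_2\}$ and $v,w=(e_1\pm e_2)/\sqrt2$. Then
$r\cos\gamma=\sqrt{(Cv\cdot v)(Cw\cdot w)-d^2}$, and for $p=2$ and
$\lambda_1\lambda_2=1$ formula \eqref{h} is the one in \cite{CD14}.
\item Theorem~\ref{thm1} includes the hexagonal to rhombic, square to oblique
and hexagonal to oblique transformations, which have three, four and six wells.
In these cases $\beta\le\pi/2$. If $\lambda_1\lambda_2=1$, then $\I\in K\qc$ by
Lemma~\ref{lemBD}, so the austenite well $\SO$ may be added.
\item The minimizations in \eqref{h} and \eqref{twowell} are convex problems in
three and five real variables. Formula \eqref{twowell} is a frame-indifferent
counterpart of the one in \cite{Kohn}.
\item For $K=\SO\cup\SO\diag(\lambda,\mu)$ with $\lambda>\mu>0$ and $\theta=0$,
we have $W\qc=W\pc$ if and only if $\mu\le1\le\lambda+\mu$, see
Section~\ref{secexample}.
\item For the relaxation of integral functionals with constraints on the
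determinant we refer to \cite{CD15}.
\end{enumerate}

As usual, $W\rc$, $W\qc$ and $W\pc$ are the largest rank-one convex,
quasiconvex and polyconvex functions below $W$. The set $K\qc$ consists of all
$F$ with $f(F)\le\sup_Kf$ for every finite quasiconvex $f$. A matrix is a
\emph{laminate of order $j$} of a set if it can be split into elements of the
set by at most $j$ rounds of splitting along rank-one segments. We refer to
\cite{Mu} for these notions and for gradient Young measures. We write
$\langle F,G\rangle=F^+\overline{G^+}+F^-\overline{G^-}$, so that
$F:G=\Re\langle F,G\rangle$ and
\begin{equation}\label{dist}
 \dist^2(F,\SO U)=|F|^2+|U|^2-2|\langle F,U\rangle|,\qquad
 |\langle F,U\rangle|^2=|FU^T|^2+2\det F\det U.
\end{equation}
Real vectors in $\C^2$ are diagonal matrices, and the conjugate $\bar F$ arises
from $F$ by changing the sign of the off-diagonal entries. A matrix is conformal
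if $F^-=0$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm1}}
We show that $g$ is convex in $(C,d)$, which makes $h$ polyconvex, and that $h$
is attained by laminates of constant determinant. The minimization over
$C\ge F^TF$ goes back to Pipkin \cite{Pi94} and to Le Dret and Raoult
\cite{LDR}, who considered energies that are convex in $C$ alone.

For $n=(\cos\phi,\sin\phi)$ let $\hat n=(\cos2\phi,\sin2\phi)$. Then $\beta(n)$
is the arc distance from $\hat n$ to $\{\hat m:m\in\cN\}$, and
$Cn\cdot n=T+c\cdot\hat n$ with $c=(\frac12(C_{11}-C_{22}),C_{12})$. The set
$O=\{T\ge\sqrt{|c|^2+d^2}\}$ is a convex cone. Its boundary, on which $|c|=r$,
consists of the pairs $(F^TF,\det F)$.

\step{Step 1: $\dist^2(F,K)=g(F^TF,\det F)$.}
Let $C=F^TF$, $d=\det F$, and write $c=r\hat m$. By the triangle inequality for
the arc distance, $\gamma=\beta(m)$ if $r>0$. Hence
$r\cos\gamma=\max_{n\in\cN}c\cdot\hat n$. Since
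\[
 |\langle F,U_n\rangle|^2=(\lambda_1^2+\lambda_2^2)T
 +(\lambda_1^2-\lambda_2^2)\,c\cdot\hat n+2\lambda_1\lambda_2d,
\]
we obtain $\Lambda=\max_{n\in\cN}|\langle F,U_n\rangle|^2$, and \eqref{dist}
gives the claim.

\step{Step 2: The lower bound.}
For $\beta\in[0,\pi]$ and $|x|\le1$ let $k_\beta(x)=\cos((\beta-\arccos x)_+)$.
This function equals $1$ for $x\le\cos\beta$ and
$x\cos\beta+\sqrt{1-x^2}\sin\beta$ for $x\ge\cos\beta$. The last expression is
concave and maximal at $x=\cos\beta$. Thus $k_\beta$ is concave, and
$k_\beta(0)\ge0$. It follows that
\[
 r\cos\gamma=\min_{|n|=1}\,r\,k_{\beta(n)}(c\cdot\hat n/r)
\]
is concave and positively one-homogeneous in $(c,r)$, hence superadditive. It is
nonnegative for $c=0$ and therefore nondecreasing in $r$. As $r$ is concave in
$(T,d)$, the function $\Lambda$ is concave on $O$. It is nonnegative on
$\partial O$ by Step~1, hence on $O$. So $g$ is well defined, continuous and
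convex, and it tends to infinity with $T$.

The set of all $(F,C,d)$ with $C\ge F^TF$ and $(C,d)\in O$ is convex. Therefore
\[
 H(F,d)=\min\{g(C,d): C\ge F^TF,\ (C,d)\in O\}
\]
is finite and convex on $\R^5$. Since $C\ge F^TF$ implies
$\det C\ge(\det F)^2$, we have $h(F)=H(F,\det F)$. Thus $h$ is polyconvex, and
$h\le\dist^2(\cdot,K)$ by Step~1. The next step shows that $h\ge0$.
Consequently the right-hand side of \eqref{h} is polyconvex and below $W$.

\step{Step 3: The upper bound.}
We use the description of the hull from \cite{BD}. We include a proof because
we also need the case $d=0$.

\begin{lemma}\label{lemBD}
Let $\Sigma=\SO\Sigma\subset\{\det=d\}$ be compact and nonempty, and put
$\sigma(n)=\max_{G\in\Sigma}|Gn|$. If $\det F=d$ and $|Fn|\le\sigma(n)$ for all
$n$, then $F$ is a laminate of order two of $\Sigma$. All segments involved lie
in $\{\det=d\}$, and for $d=0$ they lie in one plane $a\otimes\R^2$.
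\end{lemma}

\begin{proof}
If $\sigma(n)=0$ for some unit vector $n$, then $F=s\,a\otimes n^\perp$ with
$|a|=1$ and $|s|\le\sigma(n^\perp)$, and
$\pm\sigma(n^\perp)a\otimes n^\perp\in\Sigma$. So let $\sigma>0$. Follow a line
$F+s\,Fn\otimes n^\perp$ with $Fn\neq0$, or any rank-one line if $F=0$, in both
directions until one of the inequalities becomes an equality. It remains to show
that $F$ is a laminate of order one if $|Fn|=\sigma(n)$ for some $n$.

Let $n_\eps=n\cos\eps+n^\perp\sin\eps$ and choose $G_\eps\in\Sigma$ with
$|G_\eps n_\eps|\ge|Fn_\eps|$. We have $|G_\eps n|\le|Fn|$. Expanding the
squares and letting $\eps\to0^\pm$ along subsequences, we find $G_\pm\in\Sigma$
with
\[
 |G_\pm n|=|Fn|,\qquad
 G_-n\cdot G_-n^\perp\le Fn\cdot Fn^\perp\le G_+n\cdot G_+n^\perp.
\]
Along $F_s=F+s\,Fn\otimes n^\perp$ the quantities $|F_sn|$ and $\det F_s$ are
constant, and $F_sn\cdot F_sn^\perp=Fn\cdot Fn^\perp+s|Fn|^2$. These three
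numbers determine $F_s$ up to a rotation. Hence $F_{s_\pm}\in\SO G_\pm$ for some
$s_-\le0\le s_+$.
\end{proof}

Fix $F$, let $d=\det F$, and let $C$ be a minimizer in \eqref{h}, with
associated $T,c,r,\gamma$. Let $\Sigma$ be the set of all $G$ such that
$\det G=d$ and $G^TG$ has the parameters $(T,r\hat m)$ for some $m$ with
$\beta(m)\le\gamma$. By Step~1, $\dist^2(G,K)\le g(C,d)=h(F)$ on $\Sigma$. By
the definition of $\gamma$,
\[
 \max_{G\in\Sigma}|Gn|^2=T+r\cos\bigl((\beta(n)-\gamma)_+\bigr)
 \ge T+c\cdot\hat n=Cn\cdot n\ge|Fn|^2 .
\]
Lemma~\ref{lemBD} yields $W\rc(F)\le h(F)^{p/2}+\theta(d)$. Hence $W\rc$ and
$W\pc$ are given by \eqref{h}.

\step{Step 4: The quasiconvex envelope.}
We argue as in \cite{CD14}. Polyconvex functions are quasiconvex, so
$W\pc\le W\qc$. Let $f\le W$ be quasiconvex and $\theta(d)<\infty$, so that $f$
is finite on $\{\det=d\}$. If $d\neq0$, then $f$ is convex along the rank-one
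lines in this set by \cite{Co}. If $d=0$, then $b\mapsto f(a\otimes b)$ is a
finite quasiconvex function of a scalar gradient, hence convex. In both cases
the laminates of Step~3 give $f(F)\le h(F)^{p/2}+\theta(d)$ for $\det F=d$.

Finally let $P\in K\qc$. The polyconvex function $X\mapsto h(X+F-P)$ is at most
$|F-P|^2$ on $K$, hence also at $P$. Thus
$h\le\dist^2(\cdot,K')\le\dist^2(\cdot,K)$, and the last assertion follows. \qed

\subsection{Contact sets}
The other two theorems rest on the translation method, as in \cite{Kohn}, and on
an analysis of the sets where $W$ touches a null Lagrangian. Let
$JF=\cof F=(F^+,-F^-)$. For $|t|<1$ the operator $M_t=(1-tJ)^{-1}$ is symmetric
and positive definite, and so is the form $q_t(X)=|X|^2-2t\det X=X:M_t^{-1}X$.
For a well $\SO U_k$ with height $w_k$ let $W_k=\dist^2(\cdot,\SO U_k)+w_k$.
The quantities in \eqref{Bpsi} satisfy
\[
 B_k=M_tU_k,\qquad \psi_k(t)=U_k:M_tU_k-|U_k|^2-w_k,\qquad \psi_k'(t)=2\det B_k.
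\]
For all matrices $S$ and $P$,
\[
 |X-P|^2-2t\det X-2S:X=q_t\bigl(X-M_t(S+P)\bigr)+|P|^2-(S+P):M_t(S+P).
\]
Minimizing over $P\in\SO U_k$ we obtain
\begin{equation}\label{support}
\begin{split}
 W_k(X)&\ge2S:X+L_k(\det X),\\
 L_k(d)&=2td-\psi_k(t)-S:M_tS-2|\langle S,B_k\rangle|,
\end{split}
\end{equation}
with equality exactly on
\[
 \Gamma_k=M_tS+\{zB_k:|z|=1,\ \langle S,zB_k\rangle\in[0,\infty)\}.
\]
This is a circle if $\langle S,B_k\rangle=0$ and a point otherwise. Note that
$\langle X,S\rangle$ is real for $X\in\Gamma_k$.

The first lemma extends the equality of the lamination and polyconvex hulls of
two wells, due to \v Sver\'ak \cite{Sv93}, to determinants of any sign.

\begin{lemma}\label{lemlam}
Let $B_1,B_2\in\R^{2\times2}$, and let $\Sigma_i$ be either $\SO B_i$ or one
point of this well. If $\Sigma_i$ is the full well, assume that
$\det B_i\det(B_j-QB_i)\ge0$ for some $Q\in\SO$, where $j\neq i$. Let $\nu$ be a
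probability measure on $\Sigma_1\cup\Sigma_2$ with barycenter $Y$ and
$\int\det\,d\nu=\det Y$. Then $Y$ is a laminate of order three of
$\Sigma_1\cup\Sigma_2$. If $\nu$ is carried by one $\Sigma_i$, then $Y$ is a
laminate of order one of $\Sigma_i$, without the assumption on the signs.
\end{lemma}

\begin{proof}
The condition on $\nu$ is equivalent to $\iint\det(X-X')\,d\nu\,d\nu=0$. If
$\nu$ is carried by two points, then $Y$ is a laminate of order one. The same
holds if it is carried by one well: then $Y=zB_i$ with $(1-|z|^2)\det B_i=0$, so
either $Y$ lies in the well or all matrices in $\C B_i$ are singular.

If $\det(B_1-QB_2)$ never vanishes, it has a fixed sign $\sigma$. By assumption
$\sigma\det(X-X')\ge0$ on $\Sigma_1\cup\Sigma_2$, with strict inequality for
points in different sets. So $\nu$ is carried by one of them.

Otherwise the wells are compatible, and we may assume that at least one
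$\Sigma_i$ is a full well. Write $Y=z_1B_1+z_2B_2$, where $(\mu,z)$ belongs to
the compact convex set $\cA$ defined by $\mu_i\ge0$, $\mu_1+\mu_2=1$,
$|z_i|\le\mu_i$, and by $z_i=\mu_i\zeta_i$ if $\Sigma_i=\{\zeta_iB_i\}$. The
condition on $\nu$ is the vanishing of the quadratic polynomial
\[
 \Delta(\mu,z)=\det(z_1B_1+z_2B_2)-\mu_1\det B_1-\mu_2\det B_2.
\]
By compatibility, $\Delta$ vanishes on a line $l$ in the affine hull of $\cA$.
Then every zero of $\Delta$ lies on a line of zeros. Indeed, on the plane
through $l$ and a zero outside $l$, the polynomial is the product of an equation
of $l$ and an affine function vanishing at that zero. Along such a line $Y$ is
constant or moves in a rank-one direction. We follow it in both directions to
the relative boundary of $\cA$. There either some $\mu_i$ vanishes, or
$|z_i|=\mu_i$ for a full well, which can then be replaced by a point. After at
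most two such splittings we reach one of the cases treated first.
\end{proof}

The second lemma provides the obstructions. Its proof follows \v Sver\'ak's
treatment of the three-matrix problem \cite{Sv92}.

\begin{lemma}\label{lemobs}
Let $W$ be lower semicontinuous and let $\ell$ be an affine function of
$(X,\det X)$ such that $W\ge\ell$ everywhere and $W(X)-\ell(X)\ge|X|$ for large
$|X|$. Then $W\qc\ne W\pc$ if $\cC=\{W=\ell\}$ is of one of the following types.
\begin{enumerate}
\item[(i)] $\cC$ is a translate of $\SO B\cup\{A\}$, where
$\det B\det(A-QB)<0$ for all $Q\in\SO$.
\item[(ii)] $\cC=\{G,\bar G,A\}$ or $\cC=\{G,\bar G,A,\bar A\}$, where
$G\ne\bar G$, $\det(A-\bar G)\ne0$, and there is a diagonal matrix $S$ with
$\det S\det(A-G)>0$ and $\langle X,S\rangle\in\R$ for all $X\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall find a probability measure on $\cC$ that commutes with the determinant
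and whose barycenter $F$ is not the barycenter of a homogeneous gradient Young
measure on $\cC$. The first property gives $W\pc(F)=\ell(F)$. The second implies
$f(F)>0$ for $f=\dist(\cdot,\cC)\qc$, see \cite[Theorem~4.10]{Mu}. For small
$\eps>0$ the quasiconvex function $\ell+\eps(f-f(F)/2)_+$ is then below $W$, so
$W\qc(F)>\ell(F)$.

For symmetric $X$ let $f_\pm(X)=\det X$ if $\pm X$ is positive definite, and
$f_\pm(X)=0$ otherwise. By \cite{Sv92} these functions are quasiconvex with
respect to Hessians. A homogeneous gradient Young measure $\nu$ with compact
support in the symmetric matrices is generated by Hessians, by the Helmholtz
decomposition, and so satisfies Jensen's inequality for $f_\pm$. If $\nu$ has
barycenter $Y$ and is supported on definite matrices, then
\[
 f_+(Y)+f_-(Y)\le\int(f_++f_-)\,d\nu=\det Y\le f_+(Y)+f_-(Y).
\]
Both Jensen inequalities are therefore equalities, and one of the numbers
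$f_\pm(Y)$ vanishes. So $\nu$ is carried by the positive or by the negative
definite matrices. This splitting property may be combined with translations and
with left and right multiplication by invertible matrices, which preserve
gradient Young measures.

(i) We may omit the translation. Averaging over $Q$ gives
$\det B(\det A+\det B)<0$, so that $\mu=-\det B/\det A\in(0,1)$. The measure
$\mu\delta_A+\frac{1-\mu}2(\delta_B+\delta_{-B})$ commutes with the determinant,
and its barycenter $F=\mu A$ lies neither in $\{A\}$ nor in $\C B$. It suffices
to show that gradient Young measures are carried by $\{A\}$ or by the well.
Multiply from the right by $B^{-1}$, from the left by a rotation that makes the
anticonformal part of $AB^{-1}$ real, and from the right by $\diag(1,-1)$. All
matrices are now symmetric, and the differences between the isolated point and
the points of the circle have positive determinant. By connectedness they are
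all positive or all negative definite. The splitting property applies after a
translation by a matrix close to the isolated point.

(ii) The off-diagonal part of each $X\in\cC$ is a real multiple of
$i(S^-,-S^+)$, which has determinant $-\det S$. So $\cC$ lies in an affine plane
and has no rank-one connections, and $\det(G-\bar G)$ and $\det(A-G)$ have
opposite signs. By the intermediate value theorem, infinitely many measures on
$\{G,\bar G,A\}$ commute with the determinant. It suffices to show that gradient
Young measures on $\cC$ are Dirac masses.

The determinant is indefinite on the plane, so we may transform the plane into
the diagonal matrices. Ordering the points by their two diagonal entries defines
a permutation. A set of two, three or four points can be divided into two
nonempty parts in opposite open quadrants around some point, unless the
permutation is $2413$ or $3142$. In these two cases exactly three of the six
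differences have negative determinant. For $\{G,\bar G,A,\bar A\}$ this number
is even, by symmetry and because $\det(A-\bar A)$ and $\det(G-\bar G)$ have the
same sign. Repeated use of the splitting property, after multiplication by
$\diag(1,-1)$ where necessary, concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $\Wt$ be the right-hand side of \eqref{twowell}. Averaging over $Q$ shows
that \eqref{exc} implies
\begin{equation}\label{opposite}
 \det B_1\det B_2<0.
\end{equation}

\step{Step 1: The lower bound.}
For admissible $(\mu,z)$ we have $V_\pm\ge0$. For $|t|<1$ define
\begin{align*}
 E&=|F-P|^2+\sum_i\mu_iw_i+V_++V_--\frac{V_+}{1-t}-\frac{V_-}{1+t}\\
  &=q_t(F-M_tP)+2t\det F-\sum_i\mu_i\psi_i(t).
\end{align*}
The first line shows that $E$ is concave in $t$ and that $\sup_tE$ is the
expression minimized in \eqref{twowell}. The second shows that $E-2t\det F$ is
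convex in $(F,\mu,z)$, so that $W_t=\min_{\mu,z}E$ is polyconvex. The choice
$\mu_i=|z_i|=1$ gives $W_t\le W$. By the minimax theorem $\Wt=\sup_tW_t$. Hence
$\Wt\le W\pc$.

\step{Step 2: The upper bound.}
Assume first that the wells are not both conformal. The choices $\mu_i=1$, $z=0$
show that $W_t(F)\to-\infty$ as $t\to\pm1$. Thus $E$ has a saddle point
$(\mu,z,t)$ with $|t|<1$. The condition $\partial_tE=0$ reads
\begin{equation}\label{minors}
 \det(z_1B_1+z_2B_2)=\mu_1\det B_1+\mu_2\det B_2.
\end{equation}
Define $S$ by $F=M_t(S+P)$. The first-order condition in $(\mu,z)$ states that
$(\mu,z)$ maximizes the linear function $\sum_i(\mu_i\psi_i(t)+2S:z_iB_i)$.
Therefore, whenever $\mu_i>0$, the index $i$ maximizes
$\psi_i(t)+2|\langle S,B_i\rangle|$, and $M_tS+z_iB_i/\mu_i$ lies in the convex
hull of $\Gamma_i$.

Let $\ell(X)=2S:X+\min_iL_i(\det X)$, which is affine in $(X,\det X)$. Then
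$W\ge\ell$, with equality on $\Gamma_i$ if $\mu_i>0$, and
\[
 \ell(F)=S:M_tS+2t\det F-\sum_i\mu_i\psi_i(t)=\Wt(F).
\]
By \eqref{minors}, $F$ is the barycenter of a measure on these sets $\Gamma_i$
that commutes with the determinant. Hence $W\pc(F)\le\ell(F)=\Wt(F)$. If
$\mu_i>0$ and $\Gamma_i$ is a circle, then $\psi_i(t)\ge\psi_j(t)$. So if $t$ is
not exceptional, Lemma~\ref{lemlam} applies to the sets $\Gamma_i-M_tS$ and
gives $W\rc(F)\le\Wt(F)$. As $W$ is finite, $W\pc\le W\qc\le W\rc$, and the
three envelopes agree.

If both wells are conformal, say $U_i=\rho_i\I$, let $W^\eps$ be the energy for
the wells $\rho_i\diag(1,1+\eps)$. By \eqref{opposite}, proportional wells have
no exceptional $t$. For $\eta>0$ we have $W\le(1+\eta)W^\eps+C_\eta\eps^2$, and
$\Wt$ depends continuously on the wells. Letting $\eps\to0$ and then $\eta\to0$
we obtain $W\rc\le\Wt$.

\step{Step 3: Exceptional parameters.}
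Suppose that \eqref{exc} holds. By \eqref{opposite},
$\psi_i'(t)\ne\psi_j'(t)$. After a small change of $t$ we may thus assume
$\psi_i(t)>\psi_j(t)$. Also by \eqref{opposite}, $B_1$ and $B_2$ are linearly
independent over $\C$. Choose $S$ with $\langle S,B_i\rangle=0$ and
$2|\langle S,B_j\rangle|=\psi_i(t)-\psi_j(t)$. Then $L_1=L_2$, and the contact
set $\Gamma_1\cup\Gamma_2$ is of type (i) in Lemma~\ref{lemobs}. Hence
$W\qc\ne W\pc$.

\step{Step 4: Variants and compatible wells.}
For variants $\det B_1=\det B_2$, which excludes \eqref{opposite}. Let now the
wells be compatible and $w_1=w_2$. Put $\kappa=(1-t)/(1+t)$,
$\alpha_\pm=|U_1^\pm|^2-|U_2^\pm|^2$ and
\[
 u(s,z)=|U_1^+-zU_2^+|^2-s|U_1^--zU_2^-|^2,\qquad |z|=1.
\]
Then $u(\kappa^2,z)=2(1-t)^2\det(B_1-zB_2)$ and
\[
 2(1-t)^2(\det B_1-\det B_2)=\alpha_+-\kappa^2\alpha_-,\qquad
 \psi_1-\psi_2=\frac{t}{1-t}(\alpha_+-\kappa\alpha_-).
\]
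The product of the maximum and the minimum of $u(s,\cdot)$ is
\[
 \Pi(s)=\Bigl(\sum_i\bigl(|U_i^+|^2-s|U_i^-|^2\bigr)\Bigr)^2
 -4\bigl|U_1^+\overline{U_2^+}-sU_1^-\overline{U_2^-}\bigr|^2.
\]
This polynomial has leading term $\alpha_-^2s^2$ and constant term $\alpha_+^2$.
By compatibility $u(1,z_0)=0$ for some $z_0$, so $\Pi(1)\le0$.

Suppose that \eqref{exc} holds with $i=1$. Then $\Pi(\kappa^2)>0$. Evaluation at
$z_0$ shows that $u(\kappa^2,\cdot)$ has the sign of $1-\kappa$, which is the
sign of $t$. By \eqref{exc} and \eqref{opposite},
\[
 (1-\kappa)(\alpha_+-\kappa^2\alpha_-)<0\le(1-\kappa)(\alpha_+-\kappa\alpha_-).
\]
Subtracting, we find $\alpha_-<0$. It follows that $\kappa_*=\alpha_+/\alpha_-$
lies between $\kappa$ and $\kappa^2$, so that $\kappa$ lies between $1$ and
$\kappa_*>0$. The roots $s_-\le1\le s_+$ of $\Pi$ have the product $\kappa_*^2$,
which therefore lies in $[s_-,s_+]$. Then $\kappa^2\in[s_-,s_+]$ as well,
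contradicting $\Pi(\kappa^2)>0$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Theorem~\ref{thm1} shows that (c) implies (a), and (a) implies (b). We assume
that (c) fails and construct an interval for which Lemma~\ref{lemobs} applies.
Let $K=\bigcup_k\SO U_k$, with distinct wells and $w_k=0$. We are free to rotate
the reference configuration. The wells $\SO U$ and $\SO\bar U$ are called mirror
images.

\step{Step 1: Selection of the contact set.}
Fix $S$, two disjoint subfamilies $K_1,K_2$ of wells, and parameters $t_1,t_2$.
Let $L_i$ be the lowest of the parallel lines \eqref{support} formed with $t_i$
and the wells in $K_i$, and let $\Gamma_i$ be the union of the contact sets of
the wells that attain it. Suppose that $d_1,d_2>0$ satisfy
\begin{equation}\label{kink}
 L_1(d_1)<L_2(d_1),\qquad L_2(d_2)<L_1(d_2).
\end{equation}
Let $\theta$ vanish on the interval $I$ with endpoints $d_1,d_2$ and be infinite
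elsewhere, and let $L$ be affine with $L(d_i)=L_i(d_i)$. Then $L_i>L$ on
$I\setminus\{d_i\}$. Suppose also that the remaining wells satisfy
\begin{equation}\label{others}
 W_k(X)>2S:X+L(\det X)\quad\text{whenever }\det X\in I.
\end{equation}
Then $\ell(X)=2S:X+L(\det X)$ is below $W$, the difference grows quadratically,
and the contact set is
\[
 \cC=\bigl(\Gamma_1\cap\{\det=d_1\}\bigr)\cup\bigl(\Gamma_2\cap\{\det=d_2\}\bigr).
\]

The matrix $S$ will always be diagonal, and we use two facts about this case.
First, by \eqref{dist},
\begin{equation}\label{diagS}
 |\langle S,B\rangle|^2=S_{11}^2|Be_1|^2+S_{22}^2|Be_2|^2+2\det S\det B.
\end{equation}
If $|S_{11}|\ne|S_{22}|$, two variants thus give the same value exactly if they
coincide or are mirror images. Second, let $U_1$ be diagonal and not conformal,
and let $S\ne0$ satisfy $S:B_1=0$. On the circle $\Gamma_1$,
\[
 \det(M_tS+zB_1)=\det M_tS+\det B_1+(S:JM_tB_1)\Re z.
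\]
The coefficient of $\Re z$ is nonzero because $JM_tB_1$ is not parallel to
$B_1$. Hence
\begin{equation}\label{level}
 \Gamma_1\cap\{\det=\det G\}=\{G,\bar G\}\quad\text{for all }G\in\Gamma_1.
\end{equation}

\step{Step 2: Conformal wells.}
Suppose that all wells are conformal. Let $U_i=(\rho_i,0)$ with $\rho_1<\rho_2$
be the two largest ones, and put $\rho=(\rho_1+\rho_2)/2$ and
$S=(\rho_1+2\eps,0)$. The function
\[
 W_2(X)-2S:X+2\det X=2|X^+|^2-2\rho_2|X^+|-2(\rho_1+2\eps)\Re X^++\rho_2^2
\]
is minimal exactly on $\Gamma_2=\{X^+=\rho+\eps\}$. Its minimum defines a line
$L_2$ of slope $-2$, which we use in Step~1. Choose $t_1$ such that
$\Gamma_1=\{(\rho-\eps,0)\}$. Then $t_1\to1-2\rho_1/\rho\in(-1,1)$ as
$\eps\to0$.

At $(\rho,0)$ we have $W_1=W_2$, and both inequalities \eqref{support} are
equalities up to $O(\eps^2)$. So $L_1-L_2$ is $O(\eps^2)$ at $\rho^2/2$, and its
slope is $2(t_1+1)$. Hence \eqref{kink} holds for small $\eps>0$ with
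$2d_1=(\rho-\eps)^2$ and $2d_2=(\rho+\eps)^2-\eps^2$. For $\det X\ge d_1$ we
have $|X^+|>\rho_1$, so the smaller wells satisfy $W_k(X)>W_1(X)$ and
\eqref{others}. The set $\cC$ is of type (i), with $B=(0,\eps)$ and
$A=(-2\eps,0)$.

\step{Step 3: The base point.}
From now on some well is not conformal. Let $m_k(d)=\min_{\det X=d}W_k(X)$ and
$m=\min_km_k$. The function $t\mapsto\det M_tU_k$ has positive derivative. Its
range is $\R$ if $U_k$ is not conformal, and $(\frac14\det U_k,\infty)$
otherwise. For $B=M_tU_k$ and $d=\det B$, formula \eqref{support} with $S=0$
gives
\begin{equation}\label{mk}
 m_k(d)=2td-\psi_k(t)=t^2|B|^2,\qquad m_k'(d)=2t.
\end{equation}
In particular $m_k(d)=(d-\det U_k)^2/|U_k|^2+O(|d-\det U_k|^3)$.

For $t\ge0$, the identity $\det U_k=(1+t^2)d-t|B|^2$ gives $m_k(d)<2d$. For a
conformal well and $d\le\frac14\det U_k$ we have
$m_k(d)\ge\det U_k-2d\ge2d$. Thus for $d\ge\min_k\det U_k$, every well that
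attains $m(d)$ is described by \eqref{mk}. If $m(d)>0$, two such wells with the
same slope have the same $|B|$ and $\det B$, and hence are variants.

If all determinants are equal, let $d^*$ be their value and let $K_0$ consist of
the wells of maximal norm. Then $K_0$ is a family of non-conformal variants, and
$K\not\subset K_0\qc$.

If the determinants are not all equal, pick the determinant of a non-conformal
well, and let $K_0$ consist of the wells of maximal norm with this determinant.
Near this value $m$ is attained exactly by $K_0$. Move towards another zero of
$m$, and let $d^*$ be the first point at which a well outside $K_0$ attains $m$.
Then $m(d^*)>0$. Among the wells that attain $m(d^*)$, those in $K_0$ have the
strictly largest or the strictly smallest slope. So $m$ has a concave kink at
$d^*$.

In both cases we call a well active if $m_k(d^*)=m(d^*)$, and we denote by
$t_k^*$ and $B_k^*$ its parameters in \eqref{mk} at $d^*$. In what follows $S$
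is small and $d_1,d_2$ are close to $d^*$, so inactive wells satisfy
\eqref{others}. If $K_0$ has several wells, a \emph{bisector} is a direction
halfway between two consecutive principal directions $n\in\cN$ of $K_0$. For a
bisector $n$, the maximum of $|Un|$ over $K_0$ is attained by exactly two wells.

\step{Step 4: Different determinants, several wells in $K_0$.}
Let $K_1=K_0$, and let $K_2$ be the family of variants that attains $m$ on the
other side of $d^*$. Take $d_1,d_2$ on the respective sides of $d^*$, at the
same small distance, and let $t_i$ be the corresponding parameters in
\eqref{mk}. For $S=0$ the $L_i$ are tangents on the two sides of the kink, so
\eqref{kink} and \eqref{others} hold. They persist under small changes of
$S$, $t_i$ and $d_i$.

Let $e_1$ be a bisector and $x_i=\max_{U\in K_i}|M_{t_i}Ue_1|$. The maximizing
wells do not depend on $t_i$. The functions $x_1$ and $d_1/x_1$ are analytic in
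$t_1$ and tend to infinity as $t_1\to1$. After a small change of $t_1$,
therefore,
\[
 D=(x_1-x_2)\Bigl(\frac{d_1}{x_1}-\frac{d_2}{x_2}\Bigr)\ne0.
\]
Take $S=\eps\diag(1,s)$ with $sD>0$. By \eqref{diagS}, $\Gamma_1=\{G,\bar G\}$
with $G\neq\bar G$, and $\Gamma_2$ is $\{A\}$ or $\{A,\bar A\}$. As
$\eps,s\to0$ these matrices converge to upper triangular ones with diagonals
$(x_i,d_i/x_i)$. Hence $\det(A-G)$ and $\det(A-\bar G)$ converge to $D$. We
replace $d_1,d_2$ by $\det G,\det A$ and obtain a contact set of type (ii).

\step{Step 5: The main case.}
Assume that either the determinants are equal, or $K_0$ is a single well
$\SO U_1$ and $B_k^*\notin\SO B_1^*$ for some active $k$. For a diagonal matrix
$N$ and active $k$ put $s_k=2|\langle N,B_k^*\rangle|$ and
\[
 \begin{cases}
 p_k(y)=y^2/|U_k|^2-s_k,\quad \omega=\eps^2&\text{if the determinants are equal},\\
 p_k(y)=2t_k^*y-s_k,\quad\omega=\eps&\text{otherwise}.
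 \end{cases}
\]
If $S=\omega(N+o(1))$ and $t=t_k^*+\eps\xi$, then \eqref{support} and \eqref{mk}
give
\begin{equation}\label{expansion}
 L_k(d^*+\eps y)=m(d^*)+\omega\bigl(l(y)+o(1)\bigr),
\end{equation}
locally uniformly in $(\xi,y)$. Here $l$ is the tangent to $p_k$ at
$\xi|U_k|^2$ in the first case, and $l=p_k$ in the second.

On a half-line, which we take unbounded to the right in the first case,
$\min_kp_k$ is attained by the wells in $K_0$ that maximize $s_k$. Call them
$K_1$. For our choices of $N$ this half-line ends at a kink $y^*$, with $y^*>0$
in the first case. Let $K_2$ be the wells that attain the minimum just beyond
$y^*$. They are variants with the same $s_k$. We shall have
$|N_{11}|\ne|N_{22}|$, so $K_2$ is one well or a pair of mirror images. Label
the wells so that $U_i\in K_i$. We claim that $N$, $G_0\in\SO B_1^*$ and
$A_0\in\SO B_2^*$ can be chosen with
\begin{equation}\label{limit}
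\begin{gathered}
 \det N<0,\qquad\langle N,G_0\rangle\ge0,\qquad\langle N,A_0\rangle>0,\\
 G_0\ne\bar G_0,\qquad\det(A_0-G_0)<0,\qquad\det(A_0-\bar G_0)\ne0.
\end{gathered}
\end{equation}

If $K_0$ is a single well, make $U_1$ diagonal and take $N\ne0$ with
$N:B_1^*=0$. Then $\det N<0$, and $s_k=0$ only if $B_k^*\in\SO B_1^*$. So some
$s_k$ is positive, and the kink exists. Moreover $s_2>0$: this is clear for
equal determinants, and otherwise $s_2=0$ would give $y^*=0$ and $s_k=0$ for all
active $k$. Fix $A_0$ by $\langle N,A_0\rangle>0$. The matrices $A_0$ and
$B_1^*$ lie in different wells with the same positive determinant. Hence
$\det(A_0-zB_1^*)$ is negative on an arc of the circle $|z|=1$, and it has at
most two zeros. A generic point $z$ of this arc gives $G_0=zB_1^*$.

If $K_0$ has several wells, then the determinants are equal. We use the notation
of Theorem~\ref{thm1} for $K_0$, so that $\max_{K_0}|Gn|^2=T+r\cos\beta(n)$. By
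Lemma~\ref{lemBD} there is a well $U_k$ such that $\beta-\arccos f$ is positive
somewhere, where $f(n)=(|U_kn|^2-T)/r$. As $K_0$ has maximal norm, $|f|\le1$. In
the doubled angle, $f$ is a trigonometric polynomial of degree one, so
$f^2+(f')^2\le1$ and $\arccos f$ is $1$-Lipschitz. Since $\beta$ increases with
slope one towards a bisector, $\beta-\arccos f$ is positive at a bisector, which
we call $e_1$. Thus $|U_ke_1|>\max_{K_0}|Ge_1|$.

In this case take $N=\diag(1,-s)$ with $s>0$ small. Then $K_1$ consists of two
mirror images, and $y^*$ stays bounded away from zero as $s\to0$. So does
$s_2-s_1=(y^*)^2(|U_2|^{-2}-|U_1|^{-2})$. Fix $G_0$ and $A_0$ by
$\langle N,G_0\rangle>0$ and $\langle N,A_0\rangle>0$. As $s\to0$ they approach
upper triangular matrices with determinant $d^*$ and different positive
$(1,1)$ entries. So $\det(A_0-G_0)$ and $\det(A_0-\bar G_0)$ are negative, and
\eqref{limit} holds.

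Now choose $y_1,y_2$ at the same small distance from $y^*$, on the sides of
$K_1$ and $K_2$. The tangents to $p_i$ at $y_i$ satisfy the analogue of
\eqref{kink}. The functions $p_k$ of all other wells lie strictly above the
chord through the points $(y_i,p_i(y_i))$, on the interval between $y_1$ and
$y_2$. Put $t_i=t_i^*+\eps\xi_i$ and $S=\omega N_\eps$. Here $N_\eps=N$ if $K_0$
has several wells. Otherwise $N_\eps\to N$ is diagonal with
$N_\eps:M_{t_1}U_1=0$.

There are $G\in\Gamma_1$ and $A\in\Gamma_2$ that converge to $G_0$ and $A_0$ as
$\eps\to0$. The limits of $(\det G-d^*)/\eps$ and $(\det A-d^*)/\eps$ are
increasing affine functions of $\xi_1$ and $\xi_2$, and they equal
$\xi_i|U_i|^2$ if the determinants are equal. Choose $\xi_i$ so that these
limits are $y_i$. By \eqref{expansion}, conditions \eqref{kink} and
\eqref{others} hold for small $\eps$ with $d_1=\det G$ and $d_2=\det A$. By
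\eqref{diagS}, \eqref{level} and \eqref{limit}, the contact set is of type (ii).

\step{Step 6: The degenerate case.}
In the remaining case all active wells have the same non-conformal minimizer
$B$, which we may write as $B=(a,b)$ with $a>b>0$. By \eqref{mk} there are
exactly two active wells. We label them so that $U_i=(1-t_i^*J)B$ with
$t_1^*=-\tau$, $t_2^*=\tau$ and $\tau\in(0,1)$.

Let $N=(-b,a)$, $t_i=t_i^*+\eps\xi_i$ and $S=\eps N_\eps$, where
$N_\eps=N+O(\eps)$ is diagonal and $N_\eps:M_{t_1}U_1=0$. Then
\[
 G_i:=M_{t_i}(S+U_i)=B+\eps X_i+O(\eps^2),\qquad X_i=M_{t_i^*}(N+\xi_iJB).
\]
First choose $\xi_i$ so that $JB:X_i=0$, that is, $X_i=x_i(b,a)$. Pairing
$(1-t_i^*J)X_i=N+\xi_iJB$ with $(b,a)$ gives $x_i=\rho/(1+t_i^*\rho)$, where
$\rho=(a^2-b^2)/(a^2+b^2)\in(0,1)$. Hence $\det(X_2-X_1)<0$, and
\begin{align*}
 \eps^{-2}\,S:M_{t_2}U_2
 &=\eps^{-2}\bigl(S:(G_2-G_1)-S:(M_{t_2}-M_{t_1})S\bigr)\\
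 &\to2\tau(a^2-b^2)\Bigl(\frac1{1-\tau^2}-\frac{\rho^2}{1-\tau^2\rho^2}\Bigr)>0.
\end{align*}
Both strict inequalities persist if we increase $\xi_1$ and decrease $\xi_2$
slightly, and then $JB:X_2<0<JB:X_1$. For small $\eps>0$ the circle $\Gamma_1$
contains $G_1$, and $\Gamma_2=\{G_2\}$. Moreover
\[
 \det G_i=d^*+\eps\,JB:X_i+O(\eps^2),\qquad L_i(d^*)=m(d^*)+O(\eps^2).
\]
As the slope of $L_1-L_2$ tends to $-4\tau$, condition \eqref{kink} holds with
$d_i=\det G_i$. Finally replace $G_1$ by a nearby non-diagonal point
$G\in\Gamma_1$, and $d_1$ by $\det G$. By \eqref{level} the contact set is
$\{G,\bar G,G_2\}$. The determinants of $S$, $G_2-G$ and $G_2-\bar G$ are
negative, so this set is of type (ii). \qed

\section{Discussion}

\subsection{Two wells with different determinants}\label{secexample}
Let $U_1=\I$, $U_2=\diag(\lambda,\mu)$ with $\lambda>\mu>0$, and $w_1=w_2=0$.
Put $a=(\lambda+\mu)/2$, $b=(\lambda-\mu)/2$ and $\kappa=(1-t)/(1+t)$. Up to the
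factor $(1-t)^{-2}$, the determinants of $B_1$, $B_2$ and $B_2-zB_1$ are $1$,
$a^2-\kappa^2b^2$ and $|a-z|^2-\kappa^2b^2$. The difference $\psi_1-\psi_2$ has
the sign of $t(1-a^2+\kappa b^2)$.

By \eqref{opposite}, an exceptional $t$ satisfies $\kappa b>a$ and is therefore
negative. For $i=1$, condition \eqref{exc} becomes $\kappa b>a+1$ and
$\kappa b^2\le a^2-1$, which has a solution exactly if $\mu>1$. For $i=2$ it
becomes $a<\kappa b<1-a$, which has a solution exactly if $\lambda+\mu<1$. Thus
\eqref{twowell} is the quasiconvex envelope if and only if
$\mu\le1\le\lambda+\mu$. This range contains all compatible wells,
$\mu\le1\le\lambda$, and also some incompatible ones.

\subsection{Three wells}
Theorem~\ref{thm2} does not extend to three pairwise compatible wells, even with
equal determinants and $\theta=0$. Consider
\[
 U_\pm=\begin{pmatrix}1&\pm2\\0&1\end{pmatrix},\qquad
 U_0=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad
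 t=\frac1{20},\qquad S=\frac{7t^2}{8(1-t^2)}\diag(1,-t).
\]
The three lines in \eqref{support} coincide, because $|U_k|^2+\frac74|U_ke_1|$
equals $\frac{31}4$ for each well. The contact set consists of the points
$M_t(S+U_k)$. We have $\det S<0$ and
\[
 (1-t^2)^2\det M_t(U_0-U_\pm)=-\tfrac12(1+t^2)+\tfrac{21}4t<0.
\]
Lemma~\ref{lemobs}(ii) shows that $W\qc\ne W\pc$.

\subsection{Open questions}
Where the envelopes differ, we have not determined $W\qc$, and we do not know
whether $W\qc=W\rc$. Theorems~\ref{thm2} and~\ref{thm3} show that a complete
formula in these cases needs lower bounds beyond the minors relations. The
three-dimensional problem raised in \cite{CD14} is not addressed here.

\end{document}
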